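\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{\bf Fisher-type bounds for coverings and packings by weighting points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2014 Horsley extended Fisher's inequality from designs to coverings and packings, improving the Sch\"onheim and Johnson bounds by showing that a certain Gram matrix is positive definite. We obtain his two main bounds in a few lines by repeating the count of Sch\"onheim and Johnson with weights on the points. The only algebra needed is that a homogeneous linear system with more unknowns than equations has a nonzero solution. Separately, we recover and sharpen his refined bounds, with a trace inequality in place of his analysis of $m$-independent sets.
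\end{abstract}

\section{Introduction}

Throughout, $v$, $k$ and $\lambda$ are positive integers with $3\leq k<v$. Take a set $V$ of $v$ \emph{points} and a family of $k$-subsets of $V$, called \emph{blocks}, in which repeats are allowed. They form a \emph{$(v,k,\lambda)$-covering}, \emph{-packing} or \emph{-design} when every two points lie in at least, at most or exactly $\lambda$ common blocks, respectively. We write $C_\lambda(v,k)$ for the least number of blocks in such a covering and $D_\lambda(v,k)$ for the greatest number in such a packing.

The standard estimates come from counting the blocks through one point. They are due to Sch\"onheim \cite{Sch} and Johnson \cite{Joh}:
\[
C_\lambda(v,k)\geq\left\lceil\frac vk\left\lceil\frac{\lambda(v-1)}{k-1}\right\rceil\right\rceil,
\qquad
D_\lambda(v,k)\leq\left\lfloor\frac vk\left\lfloor\frac{\lambda(v-1)}{k-1}\right\rfloor\right\rfloor.
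\]
Neither estimate detects Fisher's inequality \cite{Fis}, according to which a design has at least as many blocks as points. Building on Bose's proof \cite{Bos} of that inequality, Horsley \cite{Hor} found the following two generalisations of it.

\begin{theorem}[\cite{Hor}]\label{cov}
Write $\lambda(v-1)=r(k-1)-d$, where $r$ and $d$ are integers and $0\leq d<k-1$. Whenever $d<r-\lambda$,
\[C_\lambda(v,k)\geq\left\lceil\frac{v(r+1)}{k+1}\right\rceil.\]
\end{theorem}

\begin{theorem}[\cite{Hor}]\label{pac}
Write $\lambda(v-1)=r(k-1)+d$, where $r$ and $d$ are integers and $0\leq d<k-1$. Whenever $d<r-\lambda$,
\[D_\lambda(v,k)\leq\left\lfloor\frac{v(r-1)}{k-1}\right\rfloor.\]
\end{theorem}

The proof in \cite{Hor} takes the Gram matrix of the points that lie in exactly $r$ blocks and, using the excess or leave multigraph, splits it into a positive semidefinite part and a diagonally dominant part. A determinant theorem and Sylvester's criterion show that the second part is positive definite, and a comparison of ranks finishes the argument. Horsley and Singh \cite{HorSin}, who extend Theorem~\ref{cov} to $t$-coverings, follow the same plan with Gershgorin's theorem. One can also verify positive definiteness by estimating the quadratic form directly, as is done for a small configuration in \cite{Tra}.

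Our proof keeps Horsley's focus on the points in exactly $r$ blocks, but has no Gram matrix, multigraph or quadratic form. If either bound fails, then weight can be moved between points, without changing the weight of any block, until some point has been doubled (for a covering) or erased (for a packing). The classical count at that point then says precisely that $d\geq r-\lambda$.

The ingredients have precedents. Weighted counts are routine in the theory of fractional matchings (see \cite{Fur}), and moving along a solution of a linear system until a coordinate reaches a boundary is the device of Beck and Fiala \cite{BecFia}. Looking at a largest coordinate is also the usual way to prove that diagonally dominant matrices are nonsingular (see \cite{Tau}). For Fisher's inequality itself, the closest argument we know is that of Mathew and Mishra \cite{MatMis}, who take a linear dependence, show that its coefficients sum to zero, and add the equations belonging to one set.

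Section~\ref{prelim} records the classical count, and Section~\ref{basic} completes the proof of Theorems~\ref{cov} and~\ref{pac}. The later sections are not needed for these theorems. They concern the more intricate bounds of \cite[Theorems 11, 12, 14 and 15]{Hor}, which were derived from an edge-weighted form of a theorem of Caro and Tuza \cite{CarTuz} on $m$-independent sets, an approach developed further in \cite{FraHerHor}. Section~\ref{trace} gives a short substitute for that theorem, Section~\ref{more} applies it, and Section~\ref{comp} checks that the earlier bounds follow.

\section{Notation and preliminary results}\label{prelim}

Fix a $(v,k,\lambda)$-covering or -packing on $V$ with $b$ blocks. Define $r$ and $d$ as in Theorem~\ref{cov} for a covering and as in Theorem~\ref{pac} for a packing. In both cases $r\geq\lambda\geq1$. Let $r_u$ be the number of blocks containing the point $u$, and $\lambda_{uw}$ the number containing both $u$ and $w$. For $y\in\mathbb R^V$ and $S\subseteq V$, call $y(S)=\sum_{w\in S}y_w$ the \emph{weight} of $S$.

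If $y$ is nonnegative then, for every point $u$,
\begin{equation}\label{count}
\sum_{B\ni u}\bigl(y(B)-y_u\bigr)=\sum_{w\neq u}\lambda_{uw}y_w\quad
\begin{cases}
\geq\lambda\bigl(y(V)-y_u\bigr)&\text{for a covering,}\\
\leq\lambda\bigl(y(V)-y_u\bigr)&\text{for a packing.}
\end{cases}
\end{equation}
The all-ones vector $y=\mathbf 1$ gives the classical facts that $r_u\geq r$ in a covering and $r_u\leq r$ in a packing. As $\sum_u r_u=bk$, it follows that
\begin{equation}\label{defect}
a:=\sum_{u\in V}|r_u-r|=
\begin{cases}
bk-rv&\text{for a covering,}\\
rv-bk&\text{for a packing.}
\end{cases}
\end{equation}

\section{Basic bounds}\label{basic}

\begin{proof}[\bf Proof of Theorems \ref{cov} and \ref{pac}]
On substituting for $d$, the hypothesis $d<r-\lambda$ becomes
\begin{equation}\label{hyp}
r(k-2)<\lambda(v-2)\ \text{ for a covering},\qquad rk>\lambda v\ \text{ for a packing}.
\end{equation}
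By \eqref{defect}, both theorems assert that $b+a\geq v$. Suppose that $b+a<v$. At most $a$ points $w$ have $r_w\neq r$, so the system
\[
x(B)=0\ \text{ for every block }B,\qquad x_w=0\ \text{ whenever }r_w\neq r
\]
has fewer than $v$ equations, and hence has a nonzero solution $x\in\mathbb R^V$. Dividing by an entry of largest absolute value, we may assume that $x_u=1$ for some $u$ and that $|x_w|\leq1$ for all $w$. Then $r_u=r$, and
\[
r\,x(V)=\sum_w r_wx_w=\sum_B x(B)=0.
\]
Thus $\mathbf 1+x$ and $\mathbf 1-x$ are nonnegative, and each gives weight $k$ to every block and weight $v$ to $V$. They give $u$ weights $2$ and $0$ respectively. For a covering, \eqref{count} with $y=\mathbf 1+x$ reads $r(k-2)\geq\lambda(v-2)$. For a packing, \eqref{count} with $y=\mathbf 1-x$ reads $rk\leq\lambda v$. Each contradicts \eqref{hyp}.
\end{proof}

Doubling points also shows why Theorem~\ref{cov} needs a strict inequality in its hypothesis. Replacing each point of a projective plane of order $q$ by two copies gives a covering with $\lambda=1$, $k=2q+2$, $r=q+1$ and $d=r-\lambda$. It has only $v/2$ blocks, fewer than $v(r+1)/(k+1)$.

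\section{A trace inequality}\label{trace}

For the refined bounds we do use a quadratic form. The first lemma below is a version, for positive eigenvalues, of a lower bound on rank due to Fan and Hoffman \cite{FanHof}. The second is a form of Bose's observation.

\begin{lemma}\label{FH}
Let $A$ be a real symmetric matrix, and for each index $u$ let $s_u$ be a positive number with $s_u\geq A_{uu}+\sum_{w\neq u}|A_{uw}|$. Then $x^TAx$ is positive definite on a subspace of dimension at least $\sum_u A_{uu}/s_u$.
\end{lemma}

\begin{proof}
From $2|x_ux_w|\leq x_u^2+x_w^2$ we get $x^TAx\leq\sum_u s_ux_u^2$. So, with $T=\operatorname{diag}(s_u^{-1/2})$, no eigenvalue of $TAT$ exceeds $1$. The number of positive eigenvalues of $TAT$ is therefore at least its trace, $\sum_u A_{uu}/s_u$. Take the image under $T$ of the span of the corresponding eigenvectors.
\end{proof}

Let $M$ be the matrix indexed by $V$ with $M_{uu}=r_u-\lambda$ and $M_{uw}=\lambda_{uw}-\lambda$ for $u\neq w$.

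\begin{lemma}\label{bose}
If $x^TMx$ is positive definite on a subspace $W$ of $\mathbb R^V$, then $b\geq\dim W$.
\end{lemma}

\begin{proof}
Otherwise some nonzero $x\in W$ has $x(B)=0$ for every block $B$, and then
$x^TMx=\sum_B x(B)^2-\lambda x(V)^2\leq0$.
\end{proof}

\section{More bounds}\label{more}

Let $V_i=\{u\in V:|r_u-r|=i\}$ and $v_i=|V_i|$. Put
\[
n=r-\lambda,\qquad \delta=d+k-1,\qquad
m=\begin{cases}n+1&\text{for a covering,}\\ n-1&\text{for a packing.}\end{cases}
\]
The off-diagonal entries of $M$ are all nonnegative or all nonpositive, so their absolute values in row $u$ sum to $|r_u(k-1)-\lambda(v-1)|$. For $u\in V_0$ this sum is $d$ and $M_{uu}=n$. For $u\in V_1$ it is $\delta$ and $M_{uu}=m$.

\begin{theorem}\label{refined}
Suppose that $n\geq1$, and let $\beta^*=\frac{m}{m+\delta}$. Then $b\geq\alpha^*v_0+\beta^*v_1$ holds with
\begin{itemize}
\item[(a)] $\alpha^*=\frac{n}{n+d}$;
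\item[(b)] $\alpha^*=1-\frac{d^2}{n(m+\delta)}$, if $d<n$; and
\item[(c)] $\alpha^*=1$, if $d<n$ and $d\delta<mn$.
\end{itemize}
\end{theorem}

\begin{proof}
For (a), apply Lemma~\ref{FH} to the principal submatrix of $M$ on $V_0\cup V_1$, with $s_u=n+d$ on $V_0$ and $s_u=m+\delta$ on $V_1$, and then apply Lemma~\ref{bose}.

Now let $d<n$. As in \cite[Lemma 13]{Hor}, we discount the entries between $V_0$ and $V_1$ by a factor $c$ with $\frac dn<c<1$. For $w\in V_1$ let $e_w=\sum_{u\in V_0}|M_{uw}|$, and let $A$ be the principal submatrix of $M$ on $V_1$ with each diagonal entry lowered to $m-ce_w$. Let $x$ be supported on $V_0\cup V_1$, with restriction $z$ to $V_1$. Use $2|x_ux_w|\leq(x_u^2+x_w^2)/c$ for $u,w\in V_0$, and $2|x_ux_w|\leq x_u^2/c+cx_w^2$ for $u\in V_0$ and $w\in V_1$. This gives
\[
x^TMx\geq\Bigl(n-\frac dc\Bigr)\sum_{u\in V_0}x_u^2+z^TAz.
\]
Since $n>\frac dc$, the form $x^TMx$ is positive definite on $\mathbb R^{V_0}\oplus W$ whenever $z^TAz$ is positive definite on $W$. By Lemmas~\ref{FH} and~\ref{bose},
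\begin{equation}\label{key}
b\geq v_0+\sum_{w\in V_1}\frac{m-ce_w}{s_w}
\quad\text{for any positive numbers } s_w\geq(m-ce_w)+(\delta-e_w).
\end{equation}

For (b), take $s_w=m+\delta$, use $\sum_w e_w\leq dv_0$, and let $c$ tend to $\frac dn$.

For (c), the hypothesis lets us choose $c$ so that also $c\delta<m$. As $0\leq e_w\leq\delta$, we then have $m-ce_w>0$ and $\delta-e_w\leq\frac{\delta}{m}(m-ce_w)$. So we may take $s_w=(m-ce_w)/\beta^*$ in \eqref{key}.
\end{proof}

Inequalities of this kind are turned into bounds on $C_\lambda(v,k)$ and $D_\lambda(v,k)$ by the next lemma. It is \cite[Lemmas 9 and 10]{Hor}, and we include a proof.

\begin{lemma}\label{convert}
Suppose that $\alpha\geq2\beta\geq0$ and $b\geq\alpha v_0+\beta v_1$. Then, for a covering and for a packing with $\alpha-\beta>\frac1k$ respectively,
\begin{equation}\label{CBDB}
b\geq\frac{rv(\alpha-\beta)+\alpha v}{k(\alpha-\beta)+1}
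\qquad\text{and}\qquad
b\leq\frac{rv(\alpha-\beta)-\alpha v}{k(\alpha-\beta)-1}.
\end{equation}
\end{lemma}

\begin{proof}
The number $\alpha-i(\alpha-\beta)$ equals $\alpha$ at $i=0$, equals $\beta$ at $i=1$, and is at most $0$ for $i\geq2$. Summing it over all points $u$, with $i=|r_u-r|$, gives $\alpha v-(\alpha-\beta)a\leq b$. Now substitute \eqref{defect}.
\end{proof}

In particular, each part of Theorem~\ref{refined} allows the choice $\alpha=\alpha^*$ and $\beta=\min(\beta^*,\alpha^*/2)$.

\section{Comparison with earlier bounds}\label{comp}

The refined theorems of \cite{Hor} assume $r<k$ and assert \eqref{CBDB}, rounded to integers, for the pairs $(\alpha,\beta)$ in Table~\ref{pairs}, where
\[
\gamma=\frac{m+1}{2(d+k)},\qquad t=\frac{d(d+k)}{m(n-d)}.
\]
The last three rows are defined only when $m\geq1$. Also $n\geq1$ is automatic except in Theorem 12(a), where it must be understood: without it, that bound would give $D_1(6,5)\leq0$.

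\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|c|c|l|}
\hline
Theorem of \cite{Hor}&$\alpha$&$\beta$&conditions\\ \hline
11&$\frac{n+1}{2d+2}$&$\frac{n+1}{2(d+k)}$&$d\geq n$\\
12(a)&$\frac{n+1}{2d+2}$&$0$&$d\geq n$, \ $\alpha-\beta>\frac1k$\\
12(b)&$\frac{n}{2d+2}$&$\frac{n}{2(d+k)}$&$d\geq n$, \ $\alpha-\beta>\frac1k$\\
14(a), 15(a)&$1-\frac{d^2}{2mn}$&$\gamma$&$d<n$\\
14(b), 15(b)&$1$&$1-\frac{d\delta}{mn}$&$\frac n2\leq d<n$, \ $d\delta<mn$\\
14(c), 15(c)&$1$&$\sqrt{2\gamma t}-\frac t2$&$d<\frac n2$, \ $d(d+k)^2<4m(m+1)(n-d)$\\ \hline
\end{tabular}
\caption{The refined bounds of \cite{Hor}. Theorems 11 and 14 concern coverings, and Theorems 12 and 15 concern packings.}
\label{pairs}
\end{table}

We check that Theorem~\ref{refined} supplies the hypotheses of Lemma~\ref{convert} for every row. Note that
\begin{equation}\label{pq}
\frac{p+1}{2q+2}\leq\frac{p}{p+q}\qquad\text{for }1\leq p\leq q,
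\end{equation}
since this rearranges to $(p-1)(q-p)\geq0$. From $r<k$ we have $m\leq k-1\leq\delta$. Hence $\beta^*\leq\frac12$, and \eqref{pq} gives $\gamma\leq\beta^*$ when $m\geq1$.

\medskip\noindent{\bf Bounds 11 and 12.}
Here $\alpha\geq2\beta$ because $k\geq d+2$, and $\alpha\leq\frac n{n+d}$ by \eqref{pq}. As $\beta\leq\gamma$, Theorem~\ref{refined}(a) suffices if $m\geq1$ or $\beta=0$. This leaves 12(b) with $n=1$. There each point of $V_1$ lies in $\lambda\geq1$ blocks, so $b\geq v_1/k\geq2\beta v_1$. Theorem~\ref{refined}(a) gives $b\geq2\alpha v_0$, and we average the two inequalities.

\medskip\noindent{\bf Bounds 14(a) and 15(a).}
Theorem~\ref{refined}(b) gives $b\geq\alpha v_0+\beta v_1$, because $m+\delta\geq2m$. From $d\leq n-1\leq m$ we get $d(d+m+1)\leq2mn$, and so $\alpha\geq\frac{m+1}{d+m+1}\geq2\beta$. For a packing, $k\geq m+3\geq4$, so $\alpha-\beta\geq\frac\alpha2>\frac14\geq\frac1k$.

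\medskip\noindent{\bf Bounds 14(b) and 15(b).}
We have $0<\beta\leq1-\frac{\delta}{2m}\leq1-\frac{\delta}{m+\delta}=\beta^*\leq\frac12$, so Theorem~\ref{refined}(c) suffices.

\medskip\noindent{\bf Bounds 14(c) and 15(c).}
The second condition says that $t<8\gamma$, so $\beta\geq0$. The AM--GM inequality gives $\beta\leq\gamma\leq\beta^*\leq\frac12$. To use Theorem~\ref{refined}(c) we need $d\delta<mn$. This is clear if $d=0$, and otherwise follows from
\[
d^2(d+k)^2<4\cdot m(n-d)\cdot(m+1)d\leq\bigl(m(n-d)+(m+1)d\bigr)^2=(mn+d)^2.
\]

\medskip
All the bounds in Table~\ref{pairs} are thus recovered, and the gain can be strict. For $(v,k,\lambda)=(1931,100,1)$ we have $r=20$ and $d=50$. The Sch\"onheim bound is $387$, and \cite[Theorem 11]{Hor} does not improve it. Theorem~\ref{refined}(a) and Lemma~\ref{convert}, with $(\alpha,\beta)=(\frac{19}{69},\frac{20}{169})$, give $C_1(1931,100)\geq395$.

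\section{Conclusion}

The classical bounds and Theorems~\ref{cov} and~\ref{pac} all come from the single count \eqref{count}, taken at a point of weight $1$, $2$ or $0$. The refined bounds need a trace, but no independent sets. It would be interesting to know how much Lemma~\ref{FH} gains when it replaces the Caro--Tuza theorem in the bounds for $t$-coverings in \cite{HorSin}.

\end{document}
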